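# Quantum Fisher information of a Bose Josephson junction with phase noise at all times and noise strengths

Claude

*Autonomous unpublished manuscript*

**Abstract.** After a quench of its tunnel amplitude, a Bose Josephson junction evolves through squeezed states into superpositions of phase states. Phase noise makes these states mixed. Beyond the squeezing regime, their quantum Fisher information $F_Q$ has so far been computed numerically or bounded from below through particular readouts. We determine it at large atom number $N$ by proving matching upper and lower bounds. For noise with arbitrary statistics, the multicomponent superpositions have $F_Q/N^2\to\Delta/2$, where $\Delta$ is a classical divergence between the distribution of the random phase and a translate of it. For Gaussian noise we obtain the leading behavior of $F_Q$ however the time and the noise strength scale with $N$. For slow noise of strength $\sigma$, in units of the interaction, the maximum of $F_Q$ over time grows as $N^2$ with an explicit prefactor, and as $N+N^2/\sigma^2$ if $\sigma$ is also large. The superpositions lose their advantage over squeezed states at $\sigma\simeq2^{-1/2}3^{1/3}N^{1/6}$, whatever is measured.

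## I. INTRODUCTION

Interactions in a Bose Josephson junction (BJJ) realize one-axis twisting [1] and produce entangled states for atom interferometry [2]. Without noise, the quantum Fisher information $F_Q$ rises from the shot-noise value $N$ to a plateau at $N(N+1)/2$, on which multicomponent superpositions of phase states are formed [3,4].

Ferrini, Spehner, Minguzzi and Hekking [4] asked how much of this gain survives fluctuations of the mode energies during the preparation. They diagonalized the density matrix for $50\le N\le400$ and fitted the maximum of $F_Q$ to $N^\beta$. The fits gave a noise-dependent exponent $\beta\ge5/3$, which favored the superpositions over squeezed states. Zhong *et al.* [5] treated white noise, also numerically.

Later work analyzed specific readouts. Schulte *et al.* [6] found an "over-un-twisting" echo whose sensitivity keeps the Heisenberg scaling $N^2$ under white phase noise. Baamara, Sinatra and Gessner [7] derived scaling laws under slow and white noise for low-order spin measurements and for the echo of Davis *et al.* [8]. These works show that Heisenberg scaling can survive, but they do not determine the best sensitivity allowed by the noisy state. Analytical results on $F_Q$ itself are available for a signal parallel to the noise [9], and within the Holstein-Primakoff approximation [10]. Neither setting describes the plateau.

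Here we solve the model of Ref. [4] to leading order in $N$. The key observation is that a spin rotation acts on the twisted state mainly as a translation of the random phase. This reduces the quantum problem to a classical discrimination problem. We obtain the height of the plateau for any noise, an observable that attains it, and the whole time dependence of $F_Q$ for Gaussian noise. Our upper bounds hold for all measurements, so they also settle when the superpositions cease to be preferable to squeezed states.

Section II recalls the tools of phase estimation and Sec. III the model. Section IV treats noise with arbitrary statistics. Section V treats Gaussian noise and compares the result with squeezing and echoes. We conclude in Sec. VI. The longer proofs are in the appendices.

## II. PHASE ESTIMATION WITH MIXED STATES

### A. Quantum Fisher information

Let a phase be imprinted by a generator $H$ on a state $\rho=\sum_lq_l|l\rangle\langle l|$. The best inverse variance per measurement is [11]

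$$F[H]=2\sum_{q_l+q_m>0}\frac{(q_l-q_m)^2}{q_l+q_m}\,|H_{lm}|^2 .\tag{1}$$

In a two-mode interferometer $H=\vec n\cdot\vec J$ is a component of the collective spin $j=N/2$. We denote by $F_Q$ the maximum of Eq. (1) over unit vectors $\vec n$. The optimum spin squeezing parameter $\xi^2$ satisfies $N/\xi^2\le F_Q$ [3].

Let $J_\alpha=J_x\cos\alpha+J_y\sin\alpha$ and $F_\perp=\max_\alpha F[J_\alpha]$. Since $F$ is a nonnegative quadratic form, the Cauchy-Schwarz inequality gives

$$F_\perp\le F_Q\le F_\perp+F[J_z].\tag{2}$$

### B. A two-sided bound

Let $\Psi$ be a purification of $\rho$. For any bounded Hermitian operators $L$ on the atoms and $h$ on the purifying system,

$$4\|(H-h)\Psi\|^2-\|L\Psi+2i(H-h)\Psi\|^2\;\le\;F[H]\;\le\;4\|(H-h)\Psi\|^2 .\tag{3}$$

The right inequality is the purification bound of Ref. [12]. The left member expands to $2i\langle[H,L]\rangle-\langle L^2\rangle$, which is the variational lower bound of Ref. [13]. It is at most $|\langle[H,L]\rangle|^2/\mathrm{Var}\,L$, the sensitivity obtained by measuring $L$.

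## III. QUENCHED DYNAMICS OF A NOISY BJJ

### A. The model

We take $N\ge2$ atoms in the phase state $|c\rangle=\sum_{n=-j}^jc_n|n\rangle$, where $J_z|n\rangle=n|n\rangle$ and $c_n^2=p_n=2^{-N}\binom N{j+n}$. After the quench the Hamiltonian is $\chi J_z^2-\lambda(t)J_z$, with $\lambda(t)$ random. Set $\tau=\chi t$, $U=e^{-i\tau J_z^2}$ and $\phi=-\int_0^t\lambda(t')dt'$. The state is [4]

$$\rho=\mathbb E\,|\psi_\phi\rangle\langle\psi_\phi|,\qquad\psi_\phi(n)=c_ne^{-i\tau n^2-i\phi(n+j)} .\tag{4}$$

The global phase has been chosen to make $\psi_\phi$ $2\pi$-periodic in $\phi$. As in Ref. [4], the noise acts only during the preparation.

Rotations about $z$ leave $F_Q$ unchanged, so a constant shift of $\phi$ is irrelevant. Up to a phase, $e^{-i\pi J_z^2}$ is such a rotation, and complex conjugation maps $(\tau,\phi)$ to $(-\tau,-\phi)$. It therefore suffices to consider $0<\tau\le\pi/2$.

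For Gaussian noise we take $\phi$ centered, with variance $a^2>0$. Slow noise of standard deviation $\delta\lambda$ has $a=\sigma\tau$ with $\sigma=\delta\lambda/\chi$. White noise has $a^2=\Gamma\tau$. We shall use

$$F[J_z]\le N\ \ \text{(any noise)},\qquad F[J_z]\le a^{-2}\ \ \text{(Gaussian noise)}.\tag{5}$$

The first bound is $4\,\mathrm{Var}J_z$. The second holds because a rotation about $z$ shifts the Gaussian variable $\phi$, whose classical Fisher information is $a^{-2}$.

### B. Action of a rotation

The relation $c_{n+1}/c_n=\sqrt{(j-n)/(j+n+1)}$ gives

$$(J_\pm\psi_\phi)(n)=(j\pm n)\,e^{\pm i\Theta-i\tau}\psi_\phi(n),\qquad\Theta=\phi+2\tau n .\tag{6}$$

Up to a phase, the right-hand side is $(j\pm n)\psi_{\phi\mp2\tau}(n)$. Since typically $|n|\sim\sqrt N\ll j$, the ladder operators essentially translate the random phase by $\mp2\tau$.

## IV. EFFECT OF ARBITRARY PHASE NOISE ON MULTICOMPONENT SUPERPOSITIONS

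### A. Bounds at finite atom number

Let $\epsilon=\pm1$ be a fair random sign independent of $\phi$, and let $y=\phi-\epsilon\tau$ modulo $2\pi$. Define

$$g(y)=\mathbb E[\epsilon\,|\,y],\qquad\Delta=\mathbb E\,g(y)^2\in[0,1].\tag{7}$$

If $\phi$ has a density $f$ on the circle and $f_\pm(y)=f(y\pm\tau)$, then

$$g=\frac{f_+-f_-}{f_++f_-},\qquad\Delta=\frac12\int_{-\pi}^{\pi}\frac{(f_+-f_-)^2}{f_++f_-}\,dy .\tag{8}$$

Thus $\Delta$ is the Le Cam divergence [14] between the laws of $\phi-\tau$ and $\phi+\tau$. We also set

$$\mathcal F_\alpha=\frac N2\Big[1+N\Delta-\cos^{N-2}(2\tau)\,\mathrm{Re}\big(e^{-2i\alpha}K\big)\Big],\tag{9}$$

$$K=\mathbb E\big[e^{2i\phi}(1+N\zeta_+\zeta_-)\big],\qquad\zeta_\pm=g(\phi\mp\tau)\cos2\tau+i\sin2\tau .\tag{10}$$

To describe the measurement, extend the Fock basis to all $n\in\mathbb Z+j$ and let $P$ project onto $|n|\le j$. Write the shift $|n\rangle\mapsto|n+1\rangle$ as $S=e^{i\hat\vartheta}$. Let $\vartheta\in(-\pi,\pi]$ be a random variable, independent of $y$, distributed as $\hat\vartheta$ in the state $|c\rangle$.

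Appendix A shows that $\mathbb E\vartheta^2\le5/N$ and proves our first result. *For every $N$, every $\tau$, every law of $\phi$ and every bounded real function $G$ on the circle,*

$$\mathcal F_\alpha-\big(N\sqrt R+5\big)^2\le F[J_\alpha]\le\mathcal F_\alpha ,\tag{11}$$

$$R=\mathbb E\,\big|G(y+\vartheta)e^{i\vartheta}-g(y)\big|^2 .\tag{12}$$

A sensitivity at least equal to the lower bound is obtained by measuring

$$L=-i\big(e^{-i\alpha}A-e^{i\alpha}A^\dagger\big),\qquad A=PUe^{i\tau J_z}\big[J_z+jG(\hat\vartheta)\big]Se^{i\tau J_z}U^\dagger P .\tag{13}$$

Because $\mathcal F_\alpha\ge0$ and $\mathcal F_\alpha+\mathcal F_{\alpha+\pi/2}=N+N^2\Delta$, the maximum $\mathcal F$ of $\mathcal F_\alpha$ over $\alpha$ satisfies

$$\frac{N+N^2\Delta}2\le\mathcal F=\frac N2\Big[1+N\Delta+|\cos2\tau|^{N-2}|K|\Big]\le N+N^2\Delta .\tag{14}$$

### B. Height of the plateau

*For any fixed law of $\phi$ and any fixed $0<\tau<\pi/2$,*

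$$\lim_{N\to\infty}\frac{F_Q}{N^2}=\frac\Delta2 .\tag{15}$$

Indeed, $|K|\le N+1$, so $\mathcal F_\alpha/N^2\to\Delta/2$. For continuous $G$ we have $R\to\mathbb E[G(y)-g(y)]^2$. This limit can be made arbitrarily small, because continuous functions are dense in $L^2$ of the law of $y$. Equations (2), (5) and (11) then give Eq. (15).

The result covers the formation times $\tau=\pi/q$ of the superpositions with $q\ge3$ components. It has two immediate consequences.

1. Heisenberg scaling is lost if and only if the law of $\phi$ modulo $2\pi$ is exactly invariant under translation by $2\tau$.
2. The noiseless height $N^2/2$ is retained if and only if this law and its translate are mutually singular. This happens whenever $|\lambda(t)-\lambda_0|<\chi$ for some constant $\lambda_0$, since $\phi$ then lies in an open interval of length $2\tau$. Bounded noise below this threshold has no effect at leading order, whatever its spectrum.

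## V. QUANTUM FISHER INFORMATION AND SPIN SQUEEZING FOR GAUSSIAN NOISE

We use the variables $v=N\tau^2$ and $w=Na^2$. The symbol $\simeq$ means that the ratio tends to one as $N\to\infty$. We write $\langle\cdot\rangle_s$ for the average over $s\in\mathbb R$ with density $1/[2\cosh(\pi s/2)]$, for which $\langle e^{isu}\rangle_s=1/\cosh u$ and $\langle s^2\rangle_s=1$.

The following elementary bounds are derived in Appendix B:

$$\Delta\ge\frac{e^{-a^2}\sin^2\tau}{\min(1,a^2+\tau^2)},\qquad\Delta\ge1-4e^{-\tau^2/2a^2},\tag{16}$$

$$\Delta\le D(a/\tau)\le\frac{\tau^2}{a^2},\qquad D(\sigma)=1-\big\langle e^{-(1+s^2)/2\sigma^2}\big\rangle_s .\tag{17}$$

### A. Dependence on time and noise strength

*Large twisting or large noise.* There is an absolute constant $C$ such that, for all $N\ge2$, $0<\tau\le\pi/2$ and $a>0$,

$$\left|\frac{F_Q}{\mathcal F}-1\right|\le C\left(\frac1N+\frac1{v+w}\right).\tag{18}$$

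The proof is in Appendix B. Since this is a relative error, it remains informative when $F_Q\ll N^2$. It also covers the peak at $\tau=\pi/2$.

From Eq. (10), $|K|\le1+N\Delta+N\sin^22\tau$. Hence $F_Q\simeq(N+N^2\Delta)/2$ throughout the plateau, which we define by $N\sin^22\tau\to\infty$. This interpolates between the noiseless value $N(N+1)/2$ and the fully dephased value $N(N-1)/(2N+2)\simeq N/2$ of Ref. [4].

*Onset of the plateau.* If $v$ and $w$ tend to finite limits, denoted by the same letters, then

$$\frac{F_Q}{N^2}\to\Phi(v,w)=e^{-v}\left[\sinh v-\left\langle\sinh\frac{v\cos\eta s}{\cosh\eta}\right\rangle_s\right],\qquad\sinh\eta=\frac1{\sqrt w}.\tag{19}$$

For $w=0$ this is the known noiseless value $(1-e^{-2v})/2$.

*Short times.* If $v\to0$ and $w$ stays bounded, then $\Phi$ vanishes and the leading term is

$$F_Q\simeq N\max_{n_y^2+n_z^2=1}\left[n_y^2+\frac{(bn_y+n_z)^2}{1+w}\right],\qquad b=N\tau .\tag{20}$$

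This is the value predicted by the usual Gaussian-state approximation (compare Ref. [10]). Appendix C proves Eqs. (19) and (20).

Every sequence of times and noise strengths has a subsequence in one of these three regimes. They therefore determine the leading behavior of $F_Q$ in all cases, as summarized in Table I.

| Regime | Leading behavior of $F_Q$ |
|---|---|
| $v\to0$, $w$ bounded | Eq. (20) |
| $v$ finite and nonzero, $w$ bounded | $N^2\Phi(v,w)$ |
| $v+w\to\infty$ | $\mathcal F$, Eq. (14) |
| in particular, $N\sin^22\tau\to\infty$ | $(N+N^2\Delta)/2$ |

TABLE I. Quantum Fisher information under Gaussian phase noise.

### B. Maximum over time

Following Ref. [4], let $F_{\max}$ be the maximum of $F_Q$ over $0\le\tau\le\pi/4$. *For slow noise of fixed strength $\sigma>0$,*

$$\frac{F_{\max}}{N^2}\to M(\sigma)=\sup_{v>0}\Phi(v,\sigma^2v),\qquad\frac{D(\sigma)}2\le M(\sigma)\le D(\sigma).\tag{21}$$

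To prove this, note first that Eq. (19) gives $\liminf F_{\max}/N^2\ge M$. By dominated convergence, $\Phi(v,\sigma^2v)\to D(\sigma)/2$ as $v\to\infty$, so $M\ge D/2$.

Conversely, take maximizing times and a subsequence along which $v$ converges in $[0,\infty]$. If the limit is finite, Eq. (19) bounds the limit of $F_Q/N^2$ by $M$. If it is infinite, the state is on the plateau and Eq. (17) gives $\limsup F_Q/N^2\le D/2\le M$. Finally, $M\le D$ follows from Eq. (17) and from $F_Q\le2N+N^2\Delta$, which combines Eqs. (2), (5), (11) and (14).

The asymptotic exponent is thus $\beta=2$ at every fixed noise strength, with optimal prefactor $M(\sigma)$. The smaller exponents fitted in Ref. [4] are finite-size values.

*If instead $\sigma\to\infty$ with $N$, at any rate,*

$$F_{\max}\simeq N+\frac{N^2}{\sigma^2}.\tag{22}$$

For the lower bound, fix $w$, so that $v=w/\sigma^2\to0$. Taking $n_y=1$ in Eq. (20) gives at least a fraction $w/(1+w)$ of the right-hand side of Eq. (22), and $w$ can be arbitrarily large.

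For the upper bound, take maximizing times and pass to a subsequence. If $w\to\infty$, then $F[J_z]\le N/w=o(N)$, and Eqs. (2), (11), (14) and (17) suffice. If $w$ is bounded, Eq. (20) applies. The inequality $(bn_y+n_z)^2\le(1+w)(b^2n_y^2/w+n_z^2)$ bounds its bracket by $1+b^2/w=1+N/\sigma^2$.

*For white noise of fixed strength $\Gamma>0$,*

$$\frac{F_{\max}}{N^2}\to\frac12\max_{0<\tau\le\pi/4}\Delta\big|_{a^2=\Gamma\tau}>0 .\tag{23}$$

Indeed, $F_Q\le2N+N^2\tau_0/\Gamma$ for $\tau\le\tau_0$, while $F_Q/N^2\to\Delta/2$ uniformly on $[\tau_0,\pi/4]$ by Eq. (18). It remains to let $\tau_0\to0$.

### C. Comparison with spin squeezing

For slow noise with $\sigma=O(N^{1/6})$, the best squeezing is $\xi^2_{\min}\simeq\frac12(3/N)^{2/3}+\sigma^2/N$ [4]. For $\sigma\gg N^{1/6}$, Appendix D shows that $N/\xi_{\min}^2\simeq N+N^2/\sigma^2$. Combining these with Eq. (22), we find that whenever $\sigma\to\infty$,

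$$\frac{F_{\max}}{N/\xi_{\min}^2}\simeq1+\frac{\sigma_c^2}{\sigma^2},\qquad\sigma_c=\frac{3^{1/3}}{\sqrt2}N^{1/6}.\tag{24}$$

The scale $N^{1/6}$ and a gain of order $N/\sigma^2$ over shot noise appear in Refs. [4,7] for particular readouts. Equation (24) adds the converse. For $\sigma\gg\sigma_c$, no measurement at any time in the window improves on ordinary spin squeezing at leading order.

For the superpositions the threshold is sharp. On the plateau, $F_Q$ is asymptotically at most $(N+N^2/\sigma^2)/2\simeq F_{\max}/2$. By Eq. (16), this value is reached when $N^{-1/2}\ll\tau\ll1/\sigma$. The best multicomponent superpositions therefore outperform the best squeezed state if $\lim\sigma/\sigma_c<1$, and fall below it if $\lim\sigma/\sigma_c>1$.

### D. Comparison with echo readouts

For the echo of Ref. [8], Ref. [7] obtains the sensitivity $N^2ve^{-v}/(1+4w)$. The factor 4 comes from noise acting during the readout as well, and becomes 1 if the readout is ideal. In the series (C2) for $\Phi$, the terms $k=\pm1$ and the bound $I_1(u)\ge u/2$ already give $ve^{-v}/(1+w)$. The remaining terms are positive, so even the ideal echo is suboptimal for every $v>0$.

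With an ideal readout and equatorial axes, the protocol of Ref. [6] measures $O=U^2J_{\alpha'}U^{-2}$. By Eq. (6), up to terms of norm $O(\sqrt N)$, $J_\alpha$ multiplies $\psi_\phi$ by $je^{-i\tau}\cos(\phi+2\tau n-\alpha)$, and $O$ multiplies it by $je^{i\tau}\cos(\phi-2\tau n-\alpha')$. At fixed $0<\tau<\pi/2$ the best commutator has modulus $\simeq j^2e^{-2a^2}\sin2\tau$, and $\mathrm{Var}\,O\simeq j^2/2$. The sensitivity is therefore $\frac12N^2e^{-4a^2}\sin^22\tau$.

By Eq. (16), this is at most a fraction $4e^{-3a^2}$ of the optimum attained by the observable (13). For weak noise, this echo loses a fraction of order $a^2$, whereas the unavoidable loss is at most $4e^{-\tau^2/2a^2}$.

## VI. CONCLUSIONS

We have determined the leading large-$N$ behavior of the quantum Fisher information of a quenched BJJ with phase noise. On the plateau it is governed by one classical quantity, the distinguishability of the random phase from its translate by $2\chi t$. For Gaussian noise the result extends to all times and noise strengths. It gives the optimal prefactor of Heisenberg scaling and the noise level at which multicomponent superpositions stop being preferable to squeezed states.

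We have assumed a fixed atom number and an ideal interferometric sequence. The observable (13) is explicit, but we have not given a pulse sequence that implements it. Finding one would close the gap to the existing echo protocols.

## Appendix A: Demonstration of Eq. (11)

*Upper bound.* Let $\mu$ be the law of $\phi$ on the circle. We purify $\rho$ by $\Psi(n,\phi)=\psi_\phi(n)$ in $\mathbb C^{N+1}\otimes L^2(\mu)$, and define

$$(h_\pm u)(\phi)=j\,[1\mp g(\phi\mp\tau)]\,e^{\pm i(\phi\mp\tau-N\tau)}\,u(\phi\mp2\tau).$$

If $m$ is the law of $y$, the law of $\phi\mp\tau$ is $(1\pm g)m$. Hence

$$\|h_\pm u\|^2=j^2\!\int(1\pm g)(1\mp g)^2|u(y\mp\tau)|^2\,dm\le j^2\|u\|^2,$$

so $h_\pm$ are well defined and bounded. Moreover,

$$\langle u',h_+u\rangle=j\!\int(1-g^2)\,e^{i(y-N\tau)}\,\overline{u'(y+\tau)}\,u(y-\tau)\,dm=\langle h_-u',u\rangle .$$

Thus $h=(e^{-i\alpha}h_++e^{i\alpha}h_-)/2$ is Hermitian.

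Equation (6) and $\psi_{\phi\mp2\tau}(n)=e^{\pm2i\tau(n+j)}\psi_\phi(n)$ give

$$(J_\pm-h_\pm)\Psi=\pm X_\pm e^{\pm i\Theta-i\tau}\Psi,\qquad X_\pm=n+jg(\phi\mp\tau).\tag{A1}$$

Treating $n$ as a random variable with law $p_n$, independent of $\phi$, we obtain

$$4\|(J_\alpha-h)\Psi\|^2=\mathbb E(X_+^2+X_-^2)-2\,\mathrm{Re}\;e^{-2i\alpha}\,\mathbb E\big(X_+X_-e^{2i\Theta}\big).$$

The first term equals $(N+N^2\Delta)/2$. The second is evaluated with

$$\mathbb Ee^{4i\tau n}=\cos^N2\tau,\qquad\mathbb E\,ne^{4i\tau n}=\tfrac{iN}2\sin2\tau\cos^{N-1}2\tau,$$

$$\mathbb E\,n^2e^{4i\tau n}=\tfrac N4(1-N\sin^22\tau)\cos^{N-2}2\tau .$$

These yield $\mathbb E(X_+X_-e^{2i\Theta})=\frac N4K\cos^{N-2}2\tau$. The right member of Eq. (3) is therefore $\mathcal F_\alpha$.

*Estimates on the initial state.* Put $k=2n-1$. Under the weights $(p_{n-1}+p_n)/2$, the variable $k$ is a sum of $N+1$ independent signs. Also $(p_{n-1}-p_n)/(p_{n-1}+p_n)=k/(N+1)$, so

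$$(c_{n-1}-c_n)^2\le\frac{(p_{n-1}-p_n)^2}{p_{n-1}+p_n}=(p_{n-1}+p_n)\frac{k^2}{(N+1)^2}.$$

The second moment of $k$ is $N+1$, and its fourth moment is at most $3(N+1)^2$. It follows that

$$\|(S-1)c\|^2\le\frac2{N+1},\qquad\|J_z(S-1)c\|\le\sqrt{3/2}+\tfrac12<2 .\tag{A2}$$

Since $|\vartheta|\le\frac\pi2|e^{i\vartheta}-1|$, the first estimate gives $\mathbb E\vartheta^2\le5/N$. Since $SJ_z=(J_z-1)S$, the second gives $\|(S^\dagger-1)J_zc\|<3$.

*Lower bound.* In Eq. (13) we use $e^{i\phi J_z}Se^{-i\phi J_z}=e^{i\phi}S$. With $V_\phi=e^{-ij\phi}Ue^{-i\phi J_z}$ and $\Theta=\phi+2\tau J_z$, this gives

$$A\psi_\phi=PV_\phi e^{i\Theta-i\tau}\big[J_z+jG(\phi-\tau+\hat\vartheta)\big]S|c\rangle,$$

$$A^\dagger\psi_\phi=PV_\phi e^{-i\Theta-i\tau}S^\dagger\big[J_z+jG(\phi+\tau+\hat\vartheta)\big]|c\rangle .$$

Compare these with Eq. (A1). Let $r_\pm^2$ be the average (12) conditioned on $\epsilon=\pm1$. Because $G$ and $g$ are real, replacing the factor $e^{i\vartheta}$ by $e^{-i\vartheta}$ does not change it. The preceding estimates give

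$$\|A\Psi-(J_+-h_+)\Psi\|\le2+jr_+,\qquad\|A^\dagger\Psi+(J_--h_-)\Psi\|\le3+jr_- .$$

Since $r_+^2+r_-^2=2R$, we conclude that $\|L\Psi+2i(J_\alpha-h)\Psi\|\le5+N\sqrt R$. Equation (3) completes the proof.

## Appendix B: Demonstration of Eqs. (16)–(18)

*Bounds on $\Delta$.* The Cauchy-Schwarz inequality gives $\Delta\ge(\mathbb E\,\epsilon\sin y)^2/\mathbb E\sin^2y$. Here $\mathbb E\,\epsilon\sin y=-e^{-a^2/2}\sin\tau$ and $\mathbb E\sin^2y\le\min(1,a^2+\tau^2)$. This is the first bound in Eq. (16).

Next, $1-\Delta$ is the least mean square error in guessing $\epsilon$ from $y$. The guess $-\mathrm{sgn}\sin y$ is correct when $|\phi|<\tau$, and $\Pr(|\phi|\ge\tau)\le e^{-\tau^2/2a^2}$. This gives the second bound.

The error can only decrease if $y$ is not reduced modulo $2\pi$. On the real line it equals

$$\int\frac{2f_+f_-}{f_++f_-}\,dy=e^{-\tau^2/2a^2}\,\mathbb E\frac1{\cosh(\tau\phi/a^2)}=\big\langle e^{-(1+s^2)\tau^2/2a^2}\big\rangle_s .$$

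By Jensen's inequality this is at least $e^{-\tau^2/a^2}$, which proves Eq. (17).

*Regularity of $g$.* Below, $C$ and $c_0$ denote positive absolute constants that may change from line to line. We claim that for every fixed $|\theta|\le\pi$,

$$\mathbb E\,[g(y+\theta)-g(y)]^2\le C\Delta\,\theta^2\left(1+\frac1{a^2+\tau^2}\right).\tag{B1}$$

Since $f$ is even and $g$ is odd, it suffices to take $y=\phi-\tau$ with $\phi$ a real Gaussian variable. With $\ell=\ln f$,

$$g(y)=\tanh\frac{\ell(y+\tau)-\ell(y-\tau)}2,\qquad|g|\le\tau\sup|\ell'|,\qquad|g'(y)|\le\tau\sup_{[y-\tau,y+\tau]}|\ell''| .$$

For $a\le1$ and $|x|\le\pi$, write $f(x)\propto\sum_{k\in\mathbb Z}e^{-(x+2\pi k)^2/2a^2}$. The $k$th term is at most $e^{-2\pi|k|(\pi|k|-|x|)/a^2}$ times the term $k=0$, so $f$ is within a constant factor of that term. Using the terms as weights for $k$,

$$\ell'=-\frac{x+2\pi\bar k}{a^2},\qquad\ell''=-\frac1{a^2}+\frac{4\pi^2\,\mathrm{Var}\,k}{a^4}.$$

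Hence $|\ell'|\le C/a^2$ and $|\ell''|\le C/a^4$ everywhere, and $|\ell''|\le C/a^2$ on $[-3,3]$. As $\ell'(0)=0$, we also have $|\ell'(x)|\le C|x|/a^2$ for all real $x$. We now distinguish three cases.

(i) *$a\ge1$.* The density $f$ is a convolution of the density for $a=1$, so $f\ge c_0$. Its Fourier series then gives $|\ell''|\le Ce^{-a^2/2}$, whence $|g'|\le C\tau e^{-a^2/2}$. Equation (16) gives $\Delta\ge c_0\tau^2e^{-a^2}$, and (B1) follows.

(ii) *$\tau\le a\le1$.* Here $\Delta\ge c_0\tau^2/a^2$, so it suffices to bound the left side of (B1) by $C\tau^2\theta^2/a^4$. For $|\theta|>1/2$ this follows from $|g|\le C\tau/a^2$.

For $|\theta|\le1/2$ and $|\phi|\le1/2$, only values of $\ell''$ on $[-3,3]$ enter, and the increment of $g$ is at most $C\tau|\theta|/a^2$. The event $|\phi|>1/2$ has probability at most $48a^4$, and on it the increment is at most $C\tau|\theta|/a^4$. Both contributions have the required size.

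(iii) *$a\le\min(\tau,1)$.* Here $\Delta\ge c_0$, so a bound $C\theta^2/\tau^2$ suffices. For $|\theta|>\tau/4$ it follows from $|g|\le1$. Otherwise consider $|\phi'-\phi|\le\tau/4$. Since $1-g^2\le\min(1,4f_-/f_+)$,

$$|g'(\phi'-\tau)|\le C\,\frac{|\phi|+\tau}{a^2}\min\left\{1,\frac{f(\phi'-2\tau)}{f(\phi')}\right\}.$$

If $|\phi|\le\tau/4$, then $|\phi'|\le\tau/2$, while $\phi'-2\tau$ is at distance at least $3\tau/2$ from $2\pi\mathbb Z$. The right-hand side is then at most $C\tau a^{-2}e^{-\tau^2/a^2}\le C/\tau$. If $|\phi|>\tau/4$, it is at most $C\phi^2/(\tau a^2)$, whose mean square is $C/\tau^2$. This proves (B1).

*Conclusion.* Take $G=g$ and put $\delta=1/N+1/(v+w)$. Equations (B1) and (A2) give

$$R\le2\,\mathbb E[g(y+\vartheta)-g(y)]^2+2\Delta\,\mathbb E|e^{i\vartheta}-1|^2\le C\Delta\,\delta .$$

By Eq. (14), $(N\sqrt R+5)^2\le C\delta(N^2\Delta+N)\le C\delta\mathcal F$.

We also have $F[J_z]\le C\delta\mathcal F$. For $a\ge\tau$ this follows from $F[J_z]\le a^{-2}$ and $\mathcal F\ge N/2$. For $a<\tau$ it follows from $F[J_z]\le N$ and $\Delta\ge c_0$. Equations (2) and (11) now yield Eq. (18).

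## Appendix C: Demonstration of Eqs. (19) and (20)

*A continuity property.* Suppose that purifications in a common Hilbert space satisfy $\Psi_N\to\Psi$ and $H_N\Psi_N\to H\Psi$ in norm, where $H_N$ and $H$ are self-adjoint and act on the first factor. Then the Fisher informations converge.

To see this, write $\Psi=\sum_l\sqrt{q_l}\,|l\rangle|l'\rangle$. For $l,m\le l_0$ with $q_l+q_m>0$, set

$$L_{lm}=2i\,\frac{q_l-q_m}{q_l+q_m}H_{lm},\qquad\langle m'|h|l'\rangle=\frac{2\sqrt{q_lq_m}}{q_l+q_m}H_{lm},$$

and set all other elements to zero. For fixed $l_0$, both outer members of Eq. (3) converge as $N\to\infty$.

In the limit, $(H-h)\Psi$ has components $\sqrt{q_m}H_{lm}(q_m-q_l)/(q_l+q_m)$ in the block $l,m\le l_0$, and $L\Psi+2i(H-h)\Psi$ vanishes there. Outside the block both vectors are proportional to the tail of $H\Psi$, whose norm tends to zero as $l_0\to\infty$. Both members of Eq. (3) therefore tend to Eq. (1).

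*The limiting state.* We conjugate the state and the generators by $U^\dagger$, which preserves $F$. Identify $|n\rangle$ with the normalized indicator function, in $L^2(\mathbb R)$, of the interval of length $2/\sqrt N$ centered at $2n/\sqrt N$. Let $[x]$ denote the center of the interval containing $x$. Write $\phi=az$, where $z$ has the standard normal density $\gamma$. A purification in $L^2(dx)\otimes L^2(\gamma\,dz)$ and its pointwise limit are

$$\Psi_N=c^{(N)}(x)\,e^{-i\sqrt w\,z[x]/2},\qquad\Psi=\sqrt{\gamma(x)}\,e^{-i\sqrt w\,zx/2},$$

where $c^{(N)}$ is the step function representing $|c\rangle$.

By the de Moivre-Laplace theorem, $(1+[x]^2)\,c^{(N)}(x)^2\to(1+x^2)\gamma(x)$ pointwise. Both sides integrate to 2, so the convergence holds in $L^1$. Generalized dominated convergence then gives $m_N\Psi_N\to m\Psi$ in norm whenever $m_N\to m$ pointwise and $|m_N|\le C(1+|[x]|+|z|)$.

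By Eq. (6), the conjugated generators act on $\Psi_N$ as the multipliers

$$J_x:\ e^{-i\tau}(j\cos\Theta+in\sin\Theta),\qquad J_y:\ e^{-i\tau}(j\sin\Theta-in\cos\Theta),\qquad J_z:\ n,\tag{C1}$$

with $n=\sqrt N[x]/2$ and $\Theta=\sqrt v\,[x]+\sqrt{w/N}\,z$.

The reduced state of $\Psi$ has kernel $\sqrt{\gamma(x)\gamma(x')}\,e^{-w(x-x')^2/8}$. With $\hat p=-i\partial_x$, it is Gaussian with $\langle x^2\rangle=1$, $\langle\hat p^2\rangle=(1+w)/4$ and no correlation between $x$ and $\hat p$. It is thus a thermal state, $q_l\propto e^{-2\eta l}$, of an oscillator mode $d$, where $\coth\eta=\sqrt{1+w}$ and $x=\sqrt{\tanh\eta}\,(d+d^\dagger)$.

*Finite $v$.* After division by $N$, the multipliers (C1) tend to $\frac12\cos\sqrt vx$, $\frac12\sin\sqrt vx$ and $0$. The first changes $l$ by even amounts and the second by odd amounts, so there is no cross term in Eq. (1).

Assume $w>0$. Let $W=e^{i\sqrt vx}$, $u=v/\cosh\eta$ and $Q_k=\sum_lq_l|\langle l+k|W|l\rangle|^2$. The thermal average of a product of displacement operators gives

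$$\sum_kQ_ke^{ik\theta}=\big\langle W^\dagger e^{i\theta d^\dagger d}We^{-i\theta d^\dagger d}\big\rangle=e^{-v+u\cosh(\eta+i\theta)} .$$

Hence $Q_k=e^{-v+\eta k}I_k(u)$, with $I_k$ the modified Bessel function. As usual for a thermal state [15], Eq. (1) weights each transition by a squared hyperbolic tangent:

$$\lim\frac{F[J_y]}{N^2}=\sum_{k\ \rm odd}Q_k\tanh^2\eta k=e^{-v}\sum_{k\ \rm odd}I_k(u)\left(\cosh\eta k-\frac1{\cosh\eta k}\right).\tag{C2}$$

Using $\sum_{k\,\rm odd}I_k(u)e^{ik\theta}=\sinh(u\cos\theta)$ and $1/\cosh\eta k=\langle e^{ik\eta s}\rangle_s$, this equals $\Phi(v,w)$.

For $J_x$ the sum runs over even $k$, which replaces $\sinh$ by $\cosh$ in the bracket of Eq. (19). The result is smaller than $\Phi$ by $e^{-v}[\langle e^{-u\cos\eta s}\rangle_s-e^{-v}]\ge0$. For $w=0$ the limiting state is pure, and the values for $J_y$ and $J_x$ are $(1-e^{-2v})/2$ and the smaller $(1-e^{-v})^2/2$. This proves Eq. (19).

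*The case $v\to0$.* Pass to a subsequence along which $w$ converges and $(1,b)/\sqrt{1+b^2}\to(\kappa_0,\kappa_1)$. Divide the generators by $\sqrt{N(1+b^2)}$. Now $\Theta\to0$ pointwise and $\sqrt N\Theta=b[x]+\sqrt wz$. The multipliers of $J_x-j$, $J_y$ and $J_z$ therefore obey the required domination, and tend respectively to

$$0,\qquad\tfrac12\big[\kappa_1x+\kappa_0(\sqrt wz-ix)\big],\qquad\tfrac12\kappa_0x .$$

On $\Psi$, the second acts as $\kappa_1x/2-\kappa_0\hat p$. For a generator linear in $d$ and $d^\dagger$, Eq. (1) gives $F[H]=4\tanh^2\eta\,\langle H^2\rangle$. Hence

$$\frac{F[\vec n\cdot\vec J\,]}{N(1+b^2)}\to\kappa_0^2n_y^2+\frac{(\kappa_1n_y+\kappa_0n_z)^2}{1+w}.$$

The largest eigenvalue of this quadratic form is positive, so Eq. (20) follows.

## Appendix D: Spin squeezing for strong slow noise

The exact result of Ref. [4] reads $\xi^2=\Lambda_-/\nu^2$. Here $\nu=e^{-a^2/2}\cos^{N-1}\tau$, and $\Lambda_-\le\Lambda_+$ are the eigenvalues of $\begin{pmatrix}Y&Z\\Z&1\end{pmatrix}$, with

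$$Y=1+\frac{N-1}2\big(1-e^{-2a^2}\cos^{N-2}2\tau\big),\qquad Z=(N-1)e^{-a^2/2}\cos^{N-2}\tau\,\sin\tau .$$

Let $\sigma\gg N^{1/6}$ and fix $w$, so that $v=w/\sigma^2$ satisfies $Nv^3\to0$. Then $\nu\to1$, and Taylor expansion gives

$$Y=1+w+Nv-Nv^2+o(1),\qquad Z^2=Nv-Nv^2+o(1).$$

Since $1/\Lambda_-=\Lambda_+/(Y-Z^2)$ and $\Lambda_+\ge Y$,

$$\frac N{\xi^2}\ge[1-o(1)]\left(N+\frac{N^2}{\sigma^2}\,\frac w{1+w}\right).$$

As $w$ is arbitrary and $N/\xi^2\le F_Q$, Eq. (22) implies $N/\xi_{\min}^2\simeq N+N^2/\sigma^2$.
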